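\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Complete Bilinear Description of the Asymmetric $q$-P$_{\rm V}$ and d-P$_{\rm IV}$ Equations and of their Vanishing $\tau$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The known bilinear form of the asymmetric $q$-P$_{\rm V}$ and d-P$_{\rm IV}$ equations, a Hirota--Miwa system on the weight lattice of E$_6^{(1)}$, has infinite-dimensional families of spurious solutions. We complete it by two explicit bilinear equations. For nonresonant parameters, the nonzero solutions of the completed system, whatever their zeros, correspond one-to-one, up to gauge, to the points of the space of initial conditions. We obtain the same result for E$_7^{(1)}$ and E$_8^{(1)}$, the elliptic Painlev\'e equation included. Finally we show that, for every Sakai surface whose space of initial conditions contains no complete curve, the Cox ring of that space is Koszul. In particular all its relations are generated by bilinear ones.
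\end{abstract}

\section{Introduction}

Singularities have guided the study of discrete Painlev\'e equations from its beginning. The confinement criterion~[1] served to derive these equations, and the singularity patterns soon suggested how to bilinearise them~[2]: a nonlinear variable is a ratio of $\tau$-functions and becomes singular when one of them vanishes. Yet the passage from a bilinear form back to the nonlinear equation is made by dividing by $\tau$-functions, so it leaves out precisely the singularities. One may therefore ask what the set of \emph{all} solutions of a bilinear form really is.

We shall examine this question first for the asymmetric d-P$_{\rm IV}$ equation
\[
(f+g)(f+\underline g)=\frac{\prod_{i=1}^4(f-\kappa_i)}{(f+z)^2-p^2},\qquad
(f+g)(\overline f+g)=\frac{\prod_{i=1}^4(g+\kappa_i)}{(g+z+3/2)^2-r^2},
\tag{1.1}
\]
and the asymmetric $q$-P$_{\rm V}$ equation
\[
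\begin{gathered}
(fg-1)(f\underline g-1)=\frac{\prod_{i=1}^4(f-q^{\kappa_i})}{(1-fq^{z-p})(1-fq^{z+p})},\\
(fg-1)(\overline fg-1)=\frac{\prod_{i=1}^4(g-q^{-\kappa_i})}{(1-gq^{z+3/2-r})(1-gq^{z+3/2+r})}.
\end{gathered}
\tag{1.2}
\]
Here $\sum\kappa_i=0$, and $z$ increases by 3 at each step. Grammaticos, Ramani and Ohta~[3] placed the $\tau$-functions of both equations on the weight lattice of E$_6^{(1)}$. They obtained the evolution, in $z$ and in the parameters alike, from the Hirota--Miwa systems
\[
\phi_i-\phi_j+(C_i-C_j)\psi=0,\qquad
c_i^{1/3}\phi_i-c_j^{1/3}\phi_j+(c_i-c_j)\psi=0,
\tag{1.3}
\]
where $\psi$ and the $\phi_i$ are products of two $\tau$'s. However, (1.3) does not characterise the $\tau$-functions. Take any function which vanishes outside the doubled lattice. Every product in (1.3) is then zero, so this function is a solution with infinitely many free values.

The geometry behind such systems is well understood. Sakai~[4] classified the spaces of initial conditions. The E$_8^{(1)}$ analogue of (1.3) is due to Ohta, Ramani and Grammaticos~[5]. Kajiwara, Masuda, Noumi, Ohta and Yamada~[6] identified the $\tau$'s with equations of exceptional curves and showed that the Hirota--Miwa equations encode the birational action of the Weyl group. Tsuda~[7] treated E$_6^{(1)}$ in this spirit, and a review can be found in~[8]. Noumi~[9] studied the solutions of the system of~[5], and Kim and Wang~[10] have recently obtained three-term relations from gauge theory. To our knowledge, no bilinear system has been given whose full solution set is the space of initial conditions. The closest statement we know is autonomous: Stange's correspondence between nondegenerate elliptic nets and elliptic curves with marked points~[11].

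In this paper we supplement (1.3) by a second three-term equation, (3.4), and a four-term one, (3.5). We prove in Section~4 that the nonzero solutions of the resulting system are, up to gauge, exactly the points of the space of initial conditions. No assumption is made on their zeros. Moreover every polynomial identity between the $\tau$'s follows from the system, once it is multiplied by a power of any one $\tau$. Section~5 extends this to E$_7^{(1)}$ and E$_8^{(1)}$. In Section~6 we show, for all types of Sakai's classification, that no multiplier is needed if the $\tau$'s are accompanied by suitable auxiliary functions.

Our normalisation of the $\tau$'s adapts that of~[6]. Relations of the shape (3.4) and (3.5) are known to exist in the Cox rings of del Pezzo surfaces, and we shall use the theorems of Batyrev and Popov~[12] and of Laface and Velasco~[13] on these rings. What we add is the explicit form of the equations on the lattice and, above all, their completeness.

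\section{The geometry of the E$_6^{(1)}$ weight lattice and the space of initial conditions}

Let $P$ be the weight lattice and $Q$ the root lattice of E$_6$, with roots of squared length 2. (The squared lengths of~[3] are $3/2$ times ours.) Each $x\in P$ has a class $c(x)\in P/Q=\mathbb Z/3$. The 54 shortest vectors have squared length $4/3$. The 27 of class 1, which are the oriented nearest-neighbour vectors of~[3], form a set $\Omega$ that corresponds to the lines of a cubic surface. Two distinct vectors $a,b\in\Omega$ are either \emph{skew}, when $a\cdot b=1/3$ and $a-b$ is a root, or \emph{incident}, when $a\cdot b=-2/3$ and $-a-b\in\Omega$. After these come the 72 roots, then 432 vectors of squared length $10/3$ and 270 of squared length 4.

A product $\tau_x\tau_y$ has a \emph{centre} $m=(x+y)/2$. The 64 elements of $P/2P$ give three kinds of centres. For each kind we list the two nearest shells of pairs.

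\begin{itemize}
\item[I.] (36 elements.) The nearest pair is $m\pm\alpha/2$, with $\alpha$ a root. Then come six pairs $m\pm b_i/2$, where $b_i=2w_i-\alpha$, $w_i\in\Omega$ and $w_i\cdot\alpha=1$. We have $|b_i|^2=10/3$.
\item[II.] (27 elements.) The nearest pair is $m\pm w/2$, with $w\in\Omega$. Then come five pairs $m\pm b_i/2$, where $b_i=w+2a_i$ and $a_i$ is incident to $w$. We have $|b_i|^2=4$ and $b_i\cdot w=0$.
\item[III.] (One element.) Here $m\in P$. The nearest pair is $(m,m)$. Then come the 27 pairs $m\pm a$, $a\in\Omega$.
\end{itemize}
Since $36\times12=432$ and $27\times10=270$, every pair at squared distance at most 4 appears in this list. Only centres of the first kind are used in (1.3).

To treat the two equations together we put
\[
[t]=t,\quad e(t)=1\quad\text{for d-P}_{\rm IV},\qquad\quad
[t]=2\sinh(t/2),\quad e(t)=\exp t\quad\text{for $q$-P}_{\rm V}.
\]
The parameters are a step $h\in\mathbb C$ and a vector $\xi\in P\otimes\mathbb C$. At a centre $m$ we write $\eta=\xi+hm$. We assume throughout the nonresonance condition
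\[
[\xi\cdot\alpha+nh]\ne0\qquad\text{for every root $\alpha$ and every $n\in\mathbb Z$}.
\tag{2.1}
\]
It excludes the parameters with Riccati solutions. It does not exclude $h=0$ or roots of unity.

Consider three lines $\ell_j=0$, $j\in\mathbb Z/3$, in the projective plane. For $q$-P$_{\rm V}$ the $\ell_j$ are the coordinates. For d-P$_{\rm IV}$ they satisfy $\ell_0+\ell_1+\ell_2=0$, and we call $\ell_*$ the third coordinate. Let $(j,u)$ be the point with $\ell_j=0$, $\ell_{j+1}=e(u/2)$, $\ell_{j-1}=-e(-u/2)$ and, in the second case, $\ell_*=u$. To a point $(k,v)$ we attach one function on each line:
\[
\beta_j(u;k,v)=[u-v]\ \ (k=j),\qquad e(-v/6)\ \ (k=j+1),\qquad e(v/6)\ \ (k=j-1).
\tag{2.2}
\]
Take $d\ge1$ points on each line, let $V_k$ be the sum of their parameters on line $k$, and suppose $V_0+V_1+V_2=0$. Then the three products $\prod\beta_j$, taken over the $3d$ points, are the restrictions of a single form of degree $d$. For d-P$_{\rm IV}$ this is because they are monic and their subleading coefficients add up to zero. For $q$-P$_{\rm V}$ it is because the two lines which involve the monomial $\ell_i^d$ give it the same coefficient, $\exp((V_{i+1}-V_{i-1})/3)$. The same comparison shows, conversely, that $[V_0+V_1+V_2]=0$ for the zeros of any form which avoids the intersections of the lines.

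The surface $X$ is obtained by blowing up nine points $p_l$, three on each line~[4]. Let $H$ be the class of a line, $\varepsilon_l$ the exceptional classes and $D_j$ the strict transforms of the three lines. The divisor $D=D_0+D_1+D_2$ is anticanonical, and $U=X\setminus D$ is the space of initial conditions. Let $E_0$ be one of the three $\varepsilon_l$ meeting $D_0$. The orthogonal complement of $E_0,D_0,D_1,D_2$ in ${\rm Pic}\,X$ is $Q$, with the sign of the form reversed. We define a linear form $v$ on ${\rm Pic}\,X$ by
\[
v(H)=0,\qquad v(D_j)=h/3,\qquad v(\lambda)=\xi\cdot\lambda\quad(\lambda\in Q),
\]
and we give $p_l$ the parameter $v(\varepsilon_l)$. By (2.1) the nine points are distinct. A complete irreducible curve in $U$ has a class $\lambda+nD$ with $[\xi\cdot\lambda+nh]=0$, and by adjunction $\lambda$ is a root or zero. So by (2.1) its class is a multiple of $D$.

We call $L\cdot D$ the \emph{level} of a class $L$. Since ${\rm Pic}\,X$ is unimodular, the level and the orthogonal projection to $Q\otimes\mathbb Q$ identify ${\rm Pic}\,U={\rm Pic}\,X/\langle D_0,D_1,D_2\rangle$ with $\mathbb Z\oplus P$.

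Each element $(1,x)$ is represented by exactly one exceptional curve $E_x$. Indeed it has a unique lift $L$ with $L\cdot D_j\geq0$ for all $j$ and $L^2=-1$. This lift is effective by Riemann--Roch. Its single component $C$ of positive level satisfies $L=C+nD$ with $n\ge0$. Then $C^2=-1-2n$, and adjunction forces $n=0$. We number the classes so that $E_x$ meets $D_{c(x)}$. Explicitly,
\[
E_x=E_0+x+\tfrac12|x|^2D+\gamma,
\]
where $\gamma=0$, $(D_0-D_1)/3$ or $(D_0-D_2)/3$ for $c(x)=0$, 1 or 2. It follows that
\[
v(E_x)=v_x:=v(E_0)+\xi\cdot x+\tfrac h2|x|^2,
\tag{2.3}
\]
and that $E_x\cdot E_y$ equals $\frac12|x-y|^2-1$ if $c(x)=c(y)$, and $\frac12|x-y|^2-\frac23$ otherwise. In particular, \emph{$E_x$ and $E_y$ are disjoint exactly when $0<|x-y|^2\le2$}. We shall use formula (2.3) for $v_m$ at centres too.

Finally let $m\in P$ and $k=c(m)$. Contract $E_m$ and then $D_k$, and call the resulting surface $Y_m$. The images of $D_{k+1}$ and $D_{k-1}$ are exceptional curves. Their sum is anticanonical, has square 2, and meets every other curve, since every other curve of $X$ meets $D\cup E_m$. Thus $Y_m$ is a del Pezzo surface of degree two. Its 56 exceptional curves, or \emph{lines}, are these two and the 54 curves $E_{m\pm a}$, $a\in\Omega$. The complement of the first two lines is the affine surface $U\setminus E_m$.

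\section{The $\tau$-functions and the three bilinear equations}

A section of the class $dH-\sum m_l\varepsilon_l$ is a form $F$ of degree $d$ with multiplicity at least $m_l$ at $p_l$. We define its boundary values by
\[
\partial_jF(u)=F(j,u)\Big/\prod_l\beta_j(u;p_l)^{m_l}.
\]
They are multiplicative, and $\partial_jF=0$ exactly when the section vanishes on $D_j$. By what we have seen after (2.2), the equation $\tau_x$ of $E_x$ can be normalised so that
\[
\partial_j\tau_x=\beta_j(u;c(x),v_x)\qquad(j=0,1,2).
\tag{3.1}
\]
As the equation $s_k$ of $D_k$ we take the form $-\ell_k$. The parameters of the three points on line $k$ add up to $-h/3$, so
\[
\partial_js_{j+1}=-e(u/2-h/18),\qquad \partial_js_{j-1}=e(-u/2+h/18).
\tag{3.2}
\]

Setting $s_0=s_1=s_2=1$ in the ring of all sections gives the Cox ring
\[
A=\bigoplus_{L\in{\rm Pic}\,U}H^0(U,L),
\]
in which $\tau_x$ has degree $(1,x)$. Associated with it is the universal torsor $\widehat U\to U$, a principal bundle whose group is the seven-dimensional torus ${\rm Hom}(\mathbb Z\oplus P,\mathbb C^*)$. If the zeros of a section $F$ have an affine complement in $U$, the part of $\widehat U$ above this complement is ${\rm Spec}\,A[F^{-1}]$; see~[14]. The $\tau_x$ are functions on $\widehat U$. The torus acts on them by the \emph{gauge transformations} $\tau_x\mapsto g_0\,g(x)\tau_x$, where $g_0\ne0$ is a constant and $g$ is a character of $P$.

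Consider a centre of kind I. Put $\psi=\tau_{m+\alpha/2}\tau_{m-\alpha/2}$, $\phi_i=\tau_{m+b_i/2}\tau_{m-b_i/2}$ and $y_i=\eta\cdot b_i/2$. The points $m\pm\alpha/2$ have a common class $k$, and $m\pm b_i/2$ has class $k\pm1$. The sections $\phi_i$ and $s_k\psi$ have the same degree in ${\rm Pic}\,U$, the same intersections with the $D_j$, and square zero. Hence they belong to one class $L$ of $X$.

This class is nef, being the sum of two exceptional curves which meet once. If $L\cdot D_j>0$, then $L\cdot(L-D_j)<0$, so no nonzero section of $L$ vanishes on $D_j$. A linear relation can therefore be checked on $D_{k+1}$ alone. With $\mu=v_m+5h/12$, we get from (3.1) and (3.2)
\[
e(y_i/3)\,\partial_{k+1}\phi_i=e(y_i/2-\mu/6)\,[u-\mu-y_i],\qquad
\partial_{k+1}(s_k\psi)=e(-u/2+\mu/3).
\]
Now $e(y/2)[t-y]-e(y'/2)[t-y']=-e((y+y'-t)/2)[y-y']$. We conclude that
\[
e(y_i/3)\,\phi_i-e(y_j/3)\,\phi_j+e\big((y_i+y_j)/2\big)\,[y_i-y_j]\,\psi=0.
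\tag{3.3}
\]
This is exactly (1.3). For d-P$_{\rm IV}$ we have $C_i=y_i$ with $h=3$, and for $q$-P$_{\rm V}$ we have $c_i=\exp y_i$ with $q=\exp(h/3)$.

Next consider a centre of kind II. Put $\omega=\tau_{m+w/2}\tau_{m-w/2}$, $\chi_i=\tau_{m+b_i/2}\tau_{m-b_i/2}$ and again $y_i=\eta\cdot b_i/2$. The points $m\pm b_i/2$ have a common class $k$, and $m\pm w/2$ has class $k\mp1$. As before, $\chi_i$ and $s_{k+1}s_{k-1}\omega$ belong to one nef class of square zero. This time we check on $D_k$. With $\mu=v_m+h/2$,
\[
\partial_k\chi_i=[u-\mu-y_i][u-\mu+y_i],\qquad
\partial_k(s_{k+1}s_{k-1}\omega)=-e(\eta\cdot w/6).
\]
Since $[t-y][t+y]-[t-y'][t+y']=-[y-y'][y+y']$, we obtain
\[
\chi_i-\chi_j=e(-\eta\cdot w/6)\,[y_i-y_j]\,[y_i+y_j]\,\omega.
\tag{3.4}
\]

The centres of kind III require more work. Take three mutually skew vectors $a_1,a_2,a_3$ and put $y_i=\eta\cdot a_i$. They belong to a set of six mutually skew vectors, so there is a root $\rho$ with $\rho\cdot a_i=1$ for all $i$. Then $\rho'=a_1+a_2+a_3-\rho$ is another such root. The third equation is
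\[
\sum_{i=1}^3\frac{e(-y_i/6)\,\tau_{m+a_i}\tau_{m-a_i}}{\prod_{j\ne i}[y_i-y_j]}
=[\eta\cdot\rho]\,[\eta\cdot\rho']\,\tau_m^2 .
\tag{3.5}
\]
All brackets in (3.3)--(3.5) have the form (2.1), so none of them vanishes.

To prove (3.5), note that the lines $E_{m+a}$ and $E_{m-a}$ of $Y_m$ meet twice. The left-hand side is thus an anticanonical section of $Y_m$. With $k=c(m)$ and $\mu=v_m+2h/3$,
\[
e(-y_i/6)\,\partial_{k+1}(\tau_{m+a_i}\tau_{m-a_i})=e(-\mu/6)\,[u-\mu-y_i].
\tag{3.6}
\]
Because $\sum_i[t-y_i]/\prod_{j\ne i}[y_i-y_j]=0$, the left-hand side of (3.5) vanishes on the line $D_{k+1}$. The residual class is that of the line $D_{k-1}$, which does not move. Each of these two lines pulls back to $E_m$ on $U$. So the left-hand side is a constant times $\tau_m^2$.

We find the constant at the point where $E_{m+a_1}$ meets $E_{m-a_2}$. This point lies in $U$, since the two curves meet different components of $D$. Only the term $i=3$ survives there. The vectors $w=\rho-a_1-a_3$ and $w'=a_1-\rho$ belong to $\Omega$. The first is incident to $a_1$ and $a_3$, and the second to $a_2$ and $a_3$. Write (3.4) at the centres $m-w/2$ and $m+w'/2$. In each case one term vanishes at our point, and with $\eta$ still taken at $m$ we are left with
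\begin{gather*}
\tau_{m+a_3}\tau_{m+w'}=e(h/9-\eta\cdot w/6)\,[y_3-y_1]\,[\eta\cdot\rho]\,\tau_m\tau_{m-w},\\
\tau_{m-a_3}\tau_{m-w}=e(-h/9-\eta\cdot w'/6)\,[y_3-y_2]\,[\eta\cdot\rho']\,\tau_m\tau_{m+w'}.
\end{gather*}
None of $\tau_m$, $\tau_{m+w'}$, $\tau_{m-w}$ vanishes at this point. Indeed the first two curves are disjoint from $E_{m+a_1}$, and the third is disjoint from $E_{m-a_2}$. Multiplying the two relations and using $w+w'=-a_3$, we get
\[
\tau_{m+a_3}\tau_{m-a_3}=e(y_3/6)\,[y_3-y_1][y_3-y_2]\,[\eta\cdot\rho][\eta\cdot\rho']\,\tau_m^2,
\]
which proves (3.5).

We shall need one more remark: \emph{every linear relation between the products of the two nearest shells of a centre is a combination of (3.3)--(3.5).} For kinds I and II, the equations express all these products through two of them, which are independent because their zeros differ.

For kind III, put $f_a=\tau_{m+a}\tau_{m-a}$ and fix a skew pair $a_1,a_2$. By (3.6), $f_{a_1}$, $f_{a_2}$ and $\tau_m^2$ are independent. Equation (3.5) expresses $f_a$ through these three as soon as $a$ is skew to both members of a skew pair already treated. In Schl\"afli's notation we reach in this way first the six $a_i$, then the fifteen $c_{ij}$, then the six $b_i$, that is, all 27 vectors.

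\section{The solutions of the bilinear system}

We now regard (3.3)--(3.5), written at all centres, as equations for an unknown function $x\mapsto T_x$ on $P$. Our main result is the following.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (2.1).

(a) Evaluation of the $\tau_x$ is a bijection from $\widehat U$ onto the set of complex solutions of (3.3)--(3.5) that are not identically zero. Hence these solutions, modulo gauge, are in bijection with the points of $U$.

(b) If a polynomial $F(T)$ vanishes for $T=\tau$, then for every $m\in P$ some product $T_m^NF$ lies in the ideal generated by (3.3)--(3.5).}
\medskip

We use three published facts about a del Pezzo surface $Y$ of degree two or three.
\begin{itemize}
\item Its Cox ring is generated by the equations of its lines [12, Theorem~3.2].
\item The ideal of relations between these generators is generated by quadrics [13, Theorem~9.1].
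\item If $Y'$ is obtained by contracting a line with equation $\tau$, then ${\rm Cox}(Y)[\tau^{-1}]={\rm Cox}(Y')[\tau^{\pm1}]$ [12, Proposition~4.4].
\end{itemize}
To obtain (a) and (b) together, we let $T$ take its values in an arbitrary local $\mathbb C$-algebra $B$. The argument has three steps.

\emph{First step.} Suppose $T_m$ is invertible. We claim that there is a unique homomorphism $\pi_m:A[\tau_m^{-1}]\to B$ with $\pi_m(\tau_x)=T_x$ whenever $|x-m|^2\le2$.

Let $z_+$ and $z_-$ be the equations of the lines $D_{k\pm1}$ of $Y_m$, both scaled to restrict to $\tau_m$ on $U$. The group ${\rm Pic}\,U$ is the quotient of ${\rm Pic}\,Y_m$ by the difference of these two lines. Both ${\rm Cox}(Y_m)[(z_+z_-)^{-1}]$ and $A[\tau_m^{-1}]$ are direct sums of spaces of sections over $U\setminus E_m$. The first sum is indexed by ${\rm Pic}\,Y_m$ and the second by ${\rm Pic}\,U$. Therefore
\[
A[\tau_m^{-1}]={\rm Cox}(Y_m)[z_+^{-1}]\big/(z_+-z_-).
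\tag{4.1}
\]
This ring is generated by $\tau_m^{\pm1}$ and the 54 functions $\tau_{m\pm a}$, which gives uniqueness.

By (4.1) and the second fact, its relations are generated by linear relations between products of two of these 55 functions with a common centre. Two of the 55 points are at squared distance at most 4, unless they are $m+a$ and $m-a$. So all these products belong to the two nearest shells of their centre. By the last remark of Section~3, $T$ satisfies the same relations, and $\pi_m$ exists with the correct values at $m$ and $m\pm a$.

For a root $\alpha$, equation (3.3) at the centre $m+\alpha/2$ expresses $T_mT_{m+\alpha}$ through two products $T_{m+w_i}T_{m+\alpha-w_i}$. These involve only values already matched. Hence $\pi_m(\tau_{m+\alpha})=T_{m+\alpha}$, and the claim is proved.

\emph{Second step.} Suppose that $n-m\in\pm\Omega$ and that $T_m$ and $T_n$ are both invertible. Then $\pi_m$ and $\pi_n$ both extend to $A[(\tau_m\tau_n)^{-1}]$. Contract the line $E_n$ of $Y_m$ to obtain a cubic surface. The first and third facts, with (4.1), show that this ring is generated by $\tau_m^{\pm1}$, $\tau_n^{\pm1}$ and those $\tau_x$ for which $x$ is within squared distance 2 of both $m$ and $n$. On these generators the two homomorphisms agree with $T$. So $\pi_m=\pi_n$ on $A$.

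\emph{Third step.} Fix a point $o$ with $T_o$ invertible and put $T'_x=\pi_o(\tau_x)$ for all $x\in P$. Call $x$ \emph{regular} if $T'_x$ is invertible. Modulo the maximal ideal of $B$, $\pi_o$ defines a point of $U$, and $x$ is irregular exactly when this point lies on $E_x$. So two distinct points within squared distance 2 are never both irregular.

Any two regular points can be joined by a path of regular points with steps in $\pm\Omega$. To see this, start from any path with such steps. If it passes through an irregular point $x$, all 54 points $x\pm a$ are regular. They form a connected graph, because $x+a$ and $x-b$ are one step apart when $a$ and $b$ are incident, and the incidence graph of the 27 lines is connected and contains triangles. We can therefore go around $x$.

Now move along a regular path starting from $o$. Suppose $\pi_m$ is defined and equals $\pi_o$ on $A$, and let $n$ be the next point. Then $T_n=\pi_m(\tau_n)=T'_n$ is invertible. So $\pi_n$ is defined, and it equals $\pi_o$ by the second step. Every point of $P$ is regular or one step away from a regular point. Hence
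\[
T_x=\pi_o(\tau_x)\qquad\text{for all }x\in P.
\tag{4.2}
\]

Take $B=\mathbb C$. By (4.2), a solution with $T_o\ne0$ comes from a point of $\widehat U$ above $U\setminus E_o$, and by (4.1) this point is unique. Conversely every point of $\widehat U$ gives a solution, which is nonzero because some of the $E_x$ are disjoint. This proves (a).

For (b), let $R$ be the polynomial ring in the $T_x$ modulo (3.3)--(3.5). Take for $B$ any local ring of $R[T_m^{-1}]$. By (4.2), $F(T)=\pi_m(F(\tau))=0$ in $B$. So $F=0$ in $R[T_m^{-1}]$, which is (b).

Several consequences are immediate. A nonzero solution cannot vanish at two points within squared distance 2, and it is determined by its 55 values around any point where it does not vanish. At a centre of kind I, $\psi$ and $\phi_i$ are disjoint members of a pencil on $U$, so they never vanish together. The nonlinear variable, $C_i+\phi_i/\psi$ or $c_i+c_i^{1/3}\phi_i/\psi$, is thus a well-defined point of $\mathbb P^1$ at every site and for every nonzero solution.

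Since $\widehat U$ is irreducible, the trilinear equations, the Miura relations and the self-dual evolution (1.1), (1.2), derived in~[3] for generic solutions, hold for all solutions once denominators are cleared. Note also that the four-term equation cannot be omitted. Any function supported on a coset of $2P$ satisfies both (3.3) and (3.4).

\section{The E$_7^{(1)}$ and E$_8^{(1)}$ lattices}

Let $X$ now be a Sakai surface whose anticanonical divisor $D$ has two components (symmetry E$_7^{(1)}$) or is irreducible (symmetry E$_8^{(1)}$). This covers five types, among them the elliptic Painlev\'e equation. In place of (2.1) we assume that $U=X\setminus D$ contains no curve of square $-2$.

The arguments of Section~2 apply, with $P$ the weight lattice of E$_7$ or E$_8$. We have ${\rm Pic}\,U=\mathbb Z\oplus P$ and one exceptional curve $E_x$ for each $x\in P$. The intersection $E_x\cdot E_y$ is $\frac12|x-y|^2-1$ if $x-y$ lies in the root lattice, and $\frac12|x-y|^2-\frac34$ otherwise. So the curves are again disjoint exactly when $0<|x-y|^2\le2$. Let $\tau_x\in A={\rm Cox}(U)$ be any equation of $E_x$.

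\medskip\noindent
{\bf Theorem 2.} {\it Consider the system of all linear relations between products $\tau_x\tau_y$ with a common centre and with $|x-y|^2\le6$ for E$_7^{(1)}$, or $|x-y|^2\le8$ for E$_8^{(1)}$. Statements (a) and (b) of Theorem~1 hold for this system.}
\medskip

Only finitely many products occur at each centre. For E$_8^{(1)}$, the relations at squared distance 4 are the Hirota--Miwa equations of~[5,\,9], in a fixed normalisation. As before, it suffices to establish (4.2) for a solution with values in a local algebra.

We begin with E$_7^{(1)}$. Contract $E_m$ and then the component $D_k$ which it meets. We obtain a del Pezzo surface $Y$ of degree two, whose lines are the $E_{m+w}$ for the 56 shortest vectors $w$. The other component of $D$ becomes an anticanonical curve with a double point. Its equation $\Delta$ is a quadratic form in the $\tau_{m+w}$, and can be scaled to restrict to $\tau_m^2$ on $U$. The group ${\rm Pic}\,U$ is generated by ${\rm Pic}\,Y$ and $E_m$, with the single relation $-K_Y=2E_m$. So (4.1) is replaced by
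\[
A[\tau_m^{-1}]={\rm Cox}(Y)[\tau_m^{\pm1}]\big/(\Delta-\tau_m^2).
\tag{5.1}
\]
All the defining relations belong to our system, so $\pi_m$ exists when $T_m$ is invertible.

For a root $\alpha$, the divisor $E_m+D_k+E_{m+\alpha}$ belongs to the same pencil as the six divisors $E_{m+w}+E_{m+\alpha-w}$ with $w\cdot\alpha=1$. The resulting three-term relation gives $\pi_m(\tau_{m+\alpha})=T_{m+\alpha}$. This completes the first step, and the second is unchanged.

In the third step we go around an irregular point $x$ through the points $x+w$ and $x+\alpha$, all of which are regular. This is possible for two reasons. Any two shortest vectors are linked by a chain in which consecutive ones have scalar product $1/2$. And two such consecutive vectors have scalar product 1 with a common root, so both are one step away from it.

For E$_8^{(1)}$ we work with edges instead of points. Call $m$ and $n$ \emph{adjacent} if $m-n$ is a root. Contracting $E_m$ and $E_n$ gives a del Pezzo surface $Y$ of degree two. Its lines are the $E_x$ for the 56 points $x$ adjacent to both. If $\Delta$ is the suitably scaled equation of the image of $D$, we have in the same way
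\[
A[(\tau_m\tau_n)^{-1}]={\rm Cox}(Y)[\tau_m^{\pm1},\tau_n^{\pm1}]\big/(\Delta-\tau_m\tau_n).
\tag{5.2}
\]
When $T_m$ and $T_n$ are invertible we thus obtain a unique homomorphism $\pi_{mn}$ which agrees with $T$ at $m$, at $n$ and at these 56 points.

Let $n'$ be one of the 56 points, with $T_{n'}$ invertible. Inverting $\tau_{n'}$ as well leaves as generators only the three inverted $\tau$'s and the 27 which are adjacent to all three points. Hence $\pi_{mn}=\pi_{mn'}$ on $A$.

We must still show that an invertible $T_m$ has an invertible neighbour. Contracting $E_m$ alone gives a del Pezzo surface of degree one. On it, $\tau_m^2$ and the 120 products $\tau_{m+\alpha}\tau_{m-\alpha}$ are sections of $-2K$. We claim that the products span this space of sections. (This is stated in~[12], with an argument for generic surfaces.)

Classically [15, Section~8.8], $|-2K|$ maps the surface two-to-one onto a quadric cone, branched at the vertex and along a smooth canonical curve of genus four. The sections of $-2K$ become the holomorphic differentials on this curve. The 120 products become the differentials attached to its 120 odd theta characteristics, that is, up to nonzero factors, the gradients at the origin of the odd theta functions. These gradients span the cotangent space~[16]. Indeed, by Lefschetz's theorem the functions $\theta[\epsilon](2z)$ with half-integer characteristics embed the Jacobian, and the even ones have zero gradient at the origin.

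Our system therefore contains an equation $T_m^2=\sum_\alpha k_\alpha T_{m+\alpha}T_{m-\alpha}$. In a local ring, if the left-hand side is invertible then so is one of the terms on the right.

Start from the edge so obtained, and define $T'$ and the regular points as before. No two irregular points are adjacent. The 240 neighbours of a point form a connected graph, and so do the 56 common neighbours of an edge. By going around irregular points we see that the regular points form a connected graph, and so do the regular neighbours of any regular point. Hence any two regular edges are linked by a chain of regular triangles.

Along such a chain the homomorphisms $\pi_{mn}$ are successively defined and equal. Every point of $P$ either lies on a regular edge or is adjacent to both ends of one. So $T=T'$, which proves Theorem~2.

\section{The identities of higher degree}

The multiplier $T_m^N$ of Theorem~1(b) disappears if we admit all the sections of level one and not only the $\tau_x$. This holds for every type in Sakai's classification.

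Let $X$ be a smooth projective rational surface with an anticanonical divisor $D$ such that $D\cdot D_k=0$ for each of its components $D_k$. Our only hypothesis is that \emph{$U=X\setminus D$ contains no complete curve}. For (1.1) and (1.2), this is ensured by (2.1) together with $[nh]\ne0$ for all $n\ge1$. We grade the Cox ring $A$ of $U$ by the level, $A=\bigoplus A_k$. (If ${\rm Pic}\,U$ has torsion, $A$ is defined as in~[14].)

\medskip\noindent
{\bf Theorem 3.} {\it The ring $A$ is generated by $A_1$ over $A_0=\mathbb C$, and it is Koszul: ${\rm Tor}^A_i(\mathbb C,\mathbb C)$ is concentrated in level $i$ for every $i$. In particular, the ideal of all polynomial relations between the functions of level one is generated by bilinear relations.}
\medskip

This is an analogue of the quadratic presentation conjectured in~[12] for del Pezzo surfaces and proved in~[13,\,17]. Here, however, $A_1$ is infinite-dimensional and the ring is not finitely generated.

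We first collect some facts on the cohomology of $U$. For a vector bundle $V$ on $X$, $H^i(U,V)$ is the direct limit of the $H^i(X,V(nD))$. By our hypothesis, every curve not contained in $D$ has positive level. So each member of $|nD|$ is supported on $D$, and $h^0(nD)=1$ for $n\ge0$. Since $h^2(nD)=0$ and $\chi(nD)=1$, we get $h^1(nD)=0$. Therefore
\[
H^0(U,\mathcal O)=\mathbb C,\qquad H^1(U,\mathcal O)=0,
\tag{6.1}
\]
as is familiar from the affine-like surfaces of Mohan Kumar~[18]. Moreover, a nontrivial line bundle of level $\le0$ on $U$ has no nonzero section.

On the other hand, \emph{a vector bundle on $U$ whose determinant has positive level has a nonzero section}. To see this, extend it to a vector bundle $V$ on $X$. Then $\chi(V(nD))=\chi(V)+n\,c_1(V)\cdot D$ tends to infinity. Meanwhile $h^2(V(nD))=h^0(V^*(-(n+1)D))$ is eventually zero.

The key fact is that, for a line bundle $M$ of positive level and a finite (possibly empty) subscheme $Z$ of $U$,
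\[
H^1(U,M\otimes I_Z)=0.
\tag{6.2}
\]
It is enough to prove this when $I_Z$ is the product of the $r$-th powers of the ideals of finitely many points, since any $I_Z$ contains such a product with finite quotient. Let $\overline M$ be the closure in $X$ of the zero divisor of a section of $M$, so that $\overline M\cdot D_k\ge0$ for all $k$. Blow up the points, let $G$ be the sum of the new exceptional curves, and put
\[
N_n=\overline M-(r+1)G+nD.
\]
The square of $N_n$ tends to infinity, so by Riemann--Roch some $N_{n_0}$ is effective. Each component of this effective divisor is either a $D_k$, or a component of $G$, or has positive intersection with $D$. On the first two kinds all the $N_n$ are nonnegative. Hence $N_n$ is nef and big for large $n$. The Kawamata--Viehweg theorem gives
\[
H^1(\overline M-rG+(n-1)D)=0,
\]
and (6.2) follows in the limit. In particular $H^0(U,M)$ maps onto $H^0(Z,M|_Z)$ for every $Z$, so it is infinite-dimensional.

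Now choose an exceptional curve $E$ of $X$, with equation $\tau$. The bundle $\mathcal O(E+D)$ is trivial on $E$, and $H^1(X,\mathcal O(D))=0$. So it has a section $\sigma$ which vanishes nowhere on $E$. On $U$, $\tau$ and $\sigma$ are two sections of $\mathcal O(E)$ without common zero. Let $\zeta$ be a third section of $\mathcal O(E)$ on $U$, linearly independent of them.

For every line bundle $L$ on $U$, the pair $(\tau,\sigma)$ gives an exact sequence
\[
0\to L(-2E)\to L(-E)^{2}\to L\to0.
\]
It shows that the only syzygy of $\tau$ and $\sigma$ in $A$ is the trivial one. It also shows that the part of degree $L$ of $A/(\tau,\sigma)$ embeds in $H^1(U,L(-2E))$. By (6.2) and (6.1) respectively,
\[
A_k\subset(\tau,\sigma)\quad(k\ge3),\qquad \zeta^2\in(\tau,\sigma).
\tag{6.3}
\]

Let $L$ now have level 2, and let $V$ be the kernel of the surjection $L(-E)^3\to L$ given by $(\tau,\sigma,\zeta)$. This is a bundle of rank two whose determinant has level one, so it has a nonzero section. Suppose that this section vanished on a curve $C$. Its three components would then come from sections of $L(-E-C)$, which has level $\le0$. That bundle would be trivial and the three sections constant, giving a linear relation between $\tau$, $\sigma$ and $\zeta$. This is impossible.

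The section thus has a finite zero scheme $Z$, and we have an exact sequence
\[
0\to\mathcal O\to V\to\det V\otimes I_Z\to0.
\]
By (6.1) and (6.2), $H^1(U,V)=0$. This means that
\[
A_2\subset(\tau,\sigma,\zeta).
\tag{6.4}
\]

The rest is the filtration argument of Conca, Rossi and Valla~[19], which we write out because $A_1$ is infinite-dimensional. Let $W$ be any subspace of $A_1$ containing $\tau$, $\sigma$ and $\zeta$. By (6.3) and (6.4), the ideal which it generates is
\[
I_W=W\oplus A_2\oplus A_3\oplus\cdots.
\]
For $W=A_1$ this is the maximal graded ideal, so $A$ is generated by $A_1$. The ideal of all $F$ with $\zeta F\in(\tau,\sigma)$ is graded and proper. By (6.3) it contains $\tau$, $\sigma$, $\zeta$ and every $A_k$ with $k\ge2$. It is therefore some $I_{W'}$.

We show by induction on $i$ that ${\rm Tor}_i^A(A/I_W,\mathbb C)$ is concentrated in level $i$, for all $W$ at once. The case $i=0$ is clear. The filtration $(\tau,\sigma)\subset(\tau,\sigma,\zeta)\subset I_W$ has three pieces.
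\begin{itemize}
\item The ideal $(\tau,\sigma)$ has the linear resolution $0\to A(-2)\to A(-1)^2$.
\item The first quotient is $(A/I_{W'})(-1)$.
\item The second quotient is a direct sum of copies of $(A/I_{A_1})(-1)$.
\end{itemize}
By the induction hypothesis, ${\rm Tor}_i$ of each piece is concentrated in level $i+1$. The same then holds for ${\rm Tor}_i^A(I_W,\mathbb C)={\rm Tor}_{i+1}^A(A/I_W,\mathbb C)$.

Taking $W=A_1$ proves that $A$ is Koszul. The case $i=2$ says that its relations are generated in level two, which completes the proof of Theorem~3.

\section{Conclusion}

We have completed the Hirota--Miwa description of asymmetric $q$-P$_{\rm V}$ and asymmetric d-P$_{\rm IV}$. The lattice has three kinds of centres, and each carries one family of bilinear equations. The three families together have exactly the solutions they should have: one gauge orbit for each point of the space of initial conditions. Singular solutions need no separate treatment, and the system singles out no direction of the lattice. The same picture holds for E$_7^{(1)}$ and E$_8^{(1)}$. For all types of Sakai's classification, under the hypothesis of Section~6, bilinear relations generate every relation of the Cox ring.

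Three questions remain open. The resonant parameters, where the hypergeometric $\tau$-functions live, are excluded from all our results. For E$_7^{(1)}$ and E$_8^{(1)}$ we have defined the additional equations geometrically but have not computed their coefficients. Finally, we do not know whether the bilinear identities of all ranges between the $\tau_x$ alone generate every identity between them, without the multiplier of Theorem~1 or the auxiliary functions of Theorem~3.

\end{document}
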